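\documentclass[10pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath,mathrsfs}

\newcommand{\sD}{\mathscr{D}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\Lie}{\mathrm{L}}
\newcommand{\dbar}{\bar\partial}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{question}[thm]{Question}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On Bondal's conjecture for exact Poisson structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

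\begin{abstract}
We prove Bondal's conjecture on degeneracy loci for exact Poisson structures, in every dimension and on Fano varieties with arbitrary normal singularities. The main tool is a dimension bound for the locus where a vector field on a singular projective variety fails to be transverse to a distribution. It also gives an analogue of Borel's fixed point theorem for the leaves of a foliation. The conjecture for non-exact Poisson structures is not settled here.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

A Poisson structure $\sigma$ on a complex variety $X$ divides $X$ into symplectic leaves of varying dimension. The union of the leaves of dimension at most $2k$ is a closed subset $D_{2k}(\sigma)$, called a \emph{degeneracy locus}. If $X$ is smooth of dimension $n$, the expected codimension of such a locus for an arbitrary bivector field is $\binom{n-2k}{2}$, so most of these loci ought to be empty. Bondal predicted that the Jacobi identity and the ampleness of $-K_X$ force them to be large.

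\begin{conj}[\cite{bondal}]\label{conj:bondal}
Let $\sigma$ be a Poisson structure on a Fano manifold $X$. If $0\le 2k<\dim X$, then $D_{2k}(\sigma)$ has an irreducible component of dimension at least $2k+1$.
\end{conj}

The bound for the largest proper degeneracy locus is due to Polishchuk and Beauville (\cite{polishchuk}, \cite{beauville}). Gualtieri and Pym treated $D_{n-4}(\sigma)$ for $n$ even, which completed the proof in dimension at most four (\cite{gualtieri_pym}). Recently Druel, Pereira, Pym and Touzet treated $D_{n-5}(\sigma)$ for $n$ odd, and so obtained the conjecture in dimension five (\cite{dppt}). Further partial results appear in \cite{aza}.

We are concerned with \emph{exact} Poisson structures, those for which there is a global vector field $\xi$ with $\Lie_\xi\sigma=\sigma$. For these we prove the conjectured bound for all $k$, with no restriction on the dimension, on the rank of $\sigma$, or on the zeros of $\xi$. We also allow $X$ to be singular. By a \emph{Fano variety} we mean a normal projective variety with $-K_X$ $\mathbb{Q}$-Cartier and ample. It need not be log canonical.

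\begin{thm}\label{thm:bondal}
Let $\sigma$ be an exact Poisson structure on a Fano variety $X$. If $0\le 2k<\dim X$, then $D_{2k}(\sigma)$ has an irreducible component of dimension at least $2k+1$.
\end{thm}

Exact structures arise whenever $\mathbb{C}^*$ acts on $X$. The components of highest and lowest weight of any Poisson structure are again Poisson, and each is exact unless its weight is zero. Rigid structures are exact as well, which gives the following.

\begin{cor}\label{cor:rigid}
Let $\sigma$ be a Poisson structure on a Fano variety $X$. Suppose that $(X,t\sigma)\cong(X,\sigma)$ for infinitely many $t\in\mathbb{C}^*$. Then the conclusion of Theorem \ref{thm:bondal} holds. This applies in particular if the $\textup{Aut}(X)$-orbit of $\sigma$ is open in the variety of Poisson structures on $X$.
\end{cor}

Theorem \ref{thm:bondal} falls short of the full conjecture, since many Poisson structures are not exact. The one on $\mathbb{P}^2$ that vanishes along a smooth cubic is an example.

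The bound is attained for $k=0$ in every dimension $n\ge 2$.

\begin{exmp}
The irreducible representation of $\mathfrak{sl}_2$ of dimension $n+1$ gives vector fields $A$ and $B$ on $\mathbb{P}^n$ with $[A,B]=B$, both with finitely many zeros. Then $\sigma=A\wedge B$ is Poisson, and $\Lie_A\sigma=\sigma$. Its zeros are the zeros of $B$ together with those of the fields $A-tB$, $t\in\mathbb{C}$. The latter are all conjugate to $A$, so $\dim D_0(\sigma)\le 1$.
\end{exmp}

The ampleness of $-K_X$ cannot be weakened to nefness.

\begin{exmp}\label{exmp:cone}
Let $C$ be a smooth plane quartic, and let $X\subset\mathbb{P}^3$ be the cone over $C$. Then $X$ is normal and $K_X\sim 0$. The complement of the vertex is the cotangent bundle of $C$. Its symplectic structure extends to a Poisson structure $\sigma$ on $X$, which is rescaled by the dilations of the fibers. Thus $\sigma$ is exact, but $D_0(\sigma)$ contains no point other than the vertex.
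\end{exmp}

Even when $X$ is smooth, one has to work on subvarieties of the degeneracy loci, and their singularities are not under control. The following result, which is our main tool, makes no assumption on singularities.

\begin{thm}\label{thm:transverse}
Let $Y$ be a projective variety, and let $\xi$ be a vector field on $Y$ that lifts to an ample line bundle. Let $U\subset Y$ be a smooth dense open set, and let $\sD\subset T_U$ be a subbundle of rank $r$. Suppose that $\xi(y)\notin\sD_y$ for every $y\in U$. Then $\dim (Y\setminus U)\ge r$.
\end{thm}

The distribution $\sD$ need not be integrable, nor invariant under $\xi$. If $\xi$ vanishes at a smooth point of $Y$, the conclusion is a local consequence of the generalized principal ideal theorem of Eisenbud and Evans (\cite{eisenbud_evans}). We need it when all zeros of $\xi$ may be singular points. The proof applies the transgression that underlies Bott's residue formula (\cite{bott_residue}, see also \cite{carrell_lieberman}) to a metric chosen so that $Y\setminus U$ contributes nothing.

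As a second application, we get a form of Borel's fixed point theorem in which points are replaced by leaves.

\begin{thm}\label{thm:borel}
Let $\sF$ be a foliation of rank $r$ on a normal projective variety $X$. Let $X^\circ$ be the open set where $X$ is smooth and $\sF$ is a subbundle of $T_X$, and suppose that $\dim (X\setminus X^\circ)\le r-1$. Let $G$ be a connected solvable linear algebraic group acting on $X$ and preserving $\sF$. Then some leaf of $\sF_{|X^\circ}$ is $G$-invariant.
\end{thm}

Neither of these two dimension bounds can be improved.

\begin{exmp}
Let $S$ be the quotient of $\mathbb{P}^1\times\mathbb{P}^1$ by $(x,y)\mapsto(-x,-y)$. It is a toric surface, and the four fixed points of its torus $G$ are its singular points. Let $M$ be a projective manifold of dimension $r$, set $X=S\times M$, and let $\sF$ be given by the projection to $S$. Then $X\setminus X^\circ$ has dimension $r$. A general element of the Lie algebra of $G$ is nowhere tangent to $\sF$ on $X^\circ$, so no leaf in $X^\circ$ is $G$-invariant.
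\end{exmp}

Section 2 collects what we need on derivations, on Bott's vanishing theorem and on modular vector fields. Section 3 contains the proof of Theorem \ref{thm:transverse}, and section 4 that of Theorem \ref{thm:borel}. In section 5 we study the symmetries of a Poisson structure violating Bondal's bound, and deduce Theorem \ref{thm:bondal} and Corollary \ref{cor:rigid}.

\medskip

All varieties are complex, reduced and irreducible. The empty set has dimension $-1$.

\section{Recollection: Vector fields and Poisson structures}

Nothing in this section is new. We include short proofs to fix signs, and because our varieties are singular.

\subsection{Vector fields}

\begin{defn}
A \emph{vector field} on a variety $Y$ is a $\mathbb{C}$-derivation $v$ of $\sO_Y$. It \emph{lifts} to a line bundle $\sL$ if there is a $\mathbb{C}$-linear map $\tilde v\colon\sL\to\sL$ with $\tilde v(fu)=v(f)u+f\tilde v(u)$ for all local functions $f$ and local sections $u$. A closed subscheme is \emph{$v$-stable} if $v$ preserves its ideal.
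\end{defn}

A lift to $\sL$ induces a lift to every power of $\sL$, and to the restriction of $\sL$ to any $v$-stable subvariety.

\begin{thm}[\cite{seidenberg}]\label{thm:seidenberg}
Let $v$ be a vector field on a variety $Y$. The irreducible components of a $v$-stable closed subscheme, with their reduced structure, are $v$-stable. So is the reduced singular locus of $Y$.
\end{thm}

\begin{say}[Polyvector fields]\label{say:polyvector}
A \emph{$p$-vector field} on $Y$ is an $\sO_Y$-linear map $P\colon\Omega_Y^p\to\sO_Y$. Its \emph{zero scheme} is defined by the ideal generated by the functions $P(f_1,\ldots,f_p):=P(df_1\wedge\cdots\wedge df_p)$. Wedge products are defined as in the smooth case, and the Lie derivative along a vector field $v$ is
$$(\Lie_vP)(f_1,\ldots,f_p)=v\big(P(f_1,\ldots,f_p)\big)-\sum_i P\big(f_1,\ldots,v(f_i),\ldots,f_p\big).$$
This formula shows that if $\Lie_vP$ is a constant multiple of $P$, then the zero scheme of $P$ is $v$-stable. Since $Y$ is reduced, identities between polyvector fields can be checked on the smooth locus.
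\end{say}

The next lemma is the form of Bott's vanishing theorem (\cite{bott_vanishing}) that lies behind the results of \cite{polishchuk}, \cite{beauville} and \cite{gualtieri_pym}.

\begin{lemma}\label{lemma:bott}
Let $\sL$ be an ample line bundle on a projective variety $Y$, let $U\subset Y$ be a smooth dense open set, and let $\sD\subset T_U$ be a subbundle of rank $r\ge 1$. Suppose that $\sL_{|U}$ has a holomorphic partial connection along $\sD$. Then $\dim(Y\setminus U)\ge r-1$.
\end{lemma}

\begin{proof}
Set $\sN=T_U/\sD$ and $q=\dim Y-r$. Using a partition of unity, extend the partial connection to a $\mathcal{C}^\infty$ connection of type $(1,0)$ on $\sL_{|U}$. Let $\theta$ be its form in a local holomorphic frame. The forms $\dbar\theta$ glue, and represent a non-zero constant multiple of $c_1(\sL)$ in $H^1(U,\Omega^1_U)$. Since $\theta_{|\sD}$ is holomorphic, $\dbar\theta$ is a $(0,1)$-form with values in $\sN^*$. Hence $c_1(\sL)^{q+1}=0$ in $H^{q+1}(U,\Omega_U^{q+1})$.

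Suppose that $\dim(Y\setminus U)\le r-2$. Then $r-1$ general very ample divisors cut out a smooth projective variety $W\subset U$ of dimension $q+1$. We get $\sL^{q+1}\cdot W=0$, which is absurd.
\end{proof}

\subsection{Poisson structures}

\begin{defn}
A \emph{Poisson structure} on a variety $X$ is a $2$-vector field $\sigma$ such that $\{f,g\}:=\sigma(f,g)$ satisfies the Jacobi identity. The \emph{Hamiltonian vector field} of a local function $f$ is $H_f=\{f,\cdot\}$. The \emph{rank} of $\sigma$ at $x$ is the rank of the induced skew form on the Zariski cotangent space at $x$. The degeneracy locus $D_{2k}(\sigma)$ is the set where the rank is at most $2k$, that is, the zero set of $\sigma^{k+1}$.
\end{defn}

The Jacobi identity gives $\Lie_{H_f}\sigma=0$ and $[H_f,H_g]=H_{\{f,g\}}$. If $v$ is a vector field with $\Lie_v\sigma=\lambda\sigma$ for some $\lambda\in\mathbb{C}$, then the definition of the Lie derivative gives
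\begin{equation}\label{eq:hamiltonian}
[v,H_f]=H_{v(f)+\lambda f}.
\end{equation}

A subvariety $Y\subset X$ is a \emph{Poisson subvariety} if it is stable under all local Hamiltonian vector fields. Then $\sigma$ induces a Poisson structure on $Y$, which has the same rank as $\sigma$ at each point of $Y$.

\begin{say}[Modular vector fields; see \cite{weinstein}, \cite{polishchuk}]\label{say:modular}
Let $X$ be a normal variety, and let $m$ be a positive integer such that $\sL:=\sO_X(-mK_X)$ is a line bundle. Let $u$ be a local generator of $\sL$, and let $v$ be a local vector field. On the smooth locus, write $\Lie_vu=a_u(v)\,u$. The function $a_u(v)$ extends across the singular locus because $X$ is normal. For local functions $f$ and $g$, with $g$ invertible, we have
\begin{align}
a_u(fv)&=f\,a_u(v)-m\,v(f),\label{eq:a1}\\
a_u([v,w])&=v\big(a_u(w)\big)-w\big(a_u(v)\big),\label{eq:a2}\\
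a_{gu}(v)&=a_u(v)+g^{-1}v(g).\label{eq:a3}
\end{align}
By \eqref{eq:a3}, every vector field on $X$ lifts to $\sL$.

Now let $\sigma$ be a Poisson structure on $X$, and set $Z_u(f):=-a_u(H_f)$. We have $H_{fg}=fH_g+gH_f$ and $H_g(f)+H_f(g)=0$. So \eqref{eq:a1} shows that $Z_u$ is a derivation. It is the \emph{modular vector field} attached to $u$.
\end{say}

\begin{lemma}\label{lemma:modular}
In the setting of \ref{say:modular}, the following hold.
\begin{enumerate}
\item $\Lie_{Z_u}\sigma=0$.
\item $Z_{gu}=Z_u+g^{-1}H_g$ for every invertible function $g$.
\item If $\Lie_\xi\sigma=\lambda\sigma$ with $\lambda\in\mathbb{C}$, then $[\xi,Z_u]=\lambda Z_u+H_{a_u(\xi)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Formula \eqref{eq:a2} for $H_f$ and $H_g$ reads $Z_u\{f,g\}=\{Z_uf,g\}+\{f,Z_ug\}$, which is (1). Formula \eqref{eq:a3} for $v=H_f$ gives (2). Finally, apply \eqref{eq:a2} to $\xi$ and $H_f$, and use \eqref{eq:hamiltonian}. We get
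$$-Z_u(\xi f)-\lambda Z_u(f)=-\xi(Z_uf)+H_{a_u(\xi)}(f),$$
which is (3).
\end{proof}

\section{Vector fields transverse to a distribution}

We first construct a metric for which high powers of the curvature vanish near a given closed set. Here a function on a projective variety is called $\mathcal{C}^\infty$ if it is locally the restriction of a $\mathcal{C}^\infty$ function on the ambient projective space, and similarly for metrics.

\begin{lemma}\label{lemma:metric}
Let $\sL$ be a very ample line bundle on an $n$-dimensional projective variety $Y$. Let $U\subset Y$ be a smooth dense open set with $\dim(Y\setminus U)\le r-1$. Then $\sL$ has a $\mathcal{C}^\infty$ hermitian metric $h$ whose curvature form $\Theta$ on $U$ has the following properties.
\begin{enumerate}
\item $\Theta^r$ has compact support in $U$.
\item $\int_U\Theta^n\neq 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any $\mathcal{C}^\infty$ metric on $\sL$ pulls back to a $\mathcal{C}^\infty$ metric on a resolution of $Y$. Hence $\big(\frac{i}{2\pi}\big)^n\int_U\Theta^n=\sL^n>0$, and (2) is automatic.

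Let $h_0$ be a $\mathcal{C}^\infty$ metric on $\sL$, and set $S=Y\setminus U$. If $S$ is empty, take $h=h_0$. Otherwise $r\ge1$, and $r$ general sections $u_1,\ldots,u_r$ of $\sL$ have no common zero on $S$. Choose a $\mathcal{C}^\infty$ function $\chi\ge0$ on $Y$ which vanishes near $S$ and is positive on $\{u_1=\cdots=u_r=0\}$. Set
$$h:=\frac{h_0}{\chi+\sum_{i}|u_i|^2_{h_0}}.$$
Near $S$, this is the pull-back of the Fubini--Study metric under the map $[u_1:\cdots:u_r]$ to $\mathbb{P}^{r-1}$. So $\Theta^r$ vanishes near $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transverse}]
Set $n=\dim Y$, $\sN=T_U/\sD$ and $q=n-r$. Since $\xi$ induces a nowhere vanishing section of $\sN$, we have $q\ge 1$. Let $\tilde\xi$ be a lift of $\xi$ to a very ample line bundle $\sL$. Suppose that $\dim(Y\setminus U)\le r-1$, and take $h$ and $\Theta$ as in Lemma \ref{lemma:metric}. All forms below are forms on $U$.

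\medskip

\noindent\textbf{Step 1}. Let $u$ be a local generator of $\sL$. Write $\tilde\xi(u)=au$ and $\psi=\log|u|_h^2$, so that $\Theta=\dbar\partial\psi$. Replacing $u$ with $gu$ adds $g^{-1}\xi(g)$ to both $a$ and $\xi(\psi)$. Therefore
$$\mu:=a-\xi(\psi)$$
is a well-defined $\mathcal{C}^\infty$ function on $U$. In local coordinates, $\Theta=\sum_j\dbar(\partial\psi/\partial z_j)\wedge dz_j$. As $a$ and $\xi$ are holomorphic, we obtain
\begin{equation}\label{eq:moment}
\iota_\xi\Theta=\dbar\mu .
\end{equation}

\medskip

\noindent\textbf{Step 2}. Choose a $\mathcal{C}^\infty$ section $\alpha$ of $\sN^*\subset\Omega^1_U$ with $\alpha(\xi)=1$, and set $\nu:=\dbar\alpha$. Locally, $\sN^*$ has a holomorphic frame $\eta_1,\ldots,\eta_q$ with $\eta_1(\xi)=1$ and $\eta_i(\xi)=0$ for $i\ge2$. In such a frame,
$$\alpha=\eta_1+\sum_{i=2}^{q}b_i\eta_i\quad\text{and}\quad \nu=\sum_{i=2}^q\dbar b_i\wedge\eta_i$$
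for some $\mathcal{C}^\infty$ functions $b_i$. It follows that
\begin{equation}\label{eq:nu}
\iota_\xi\nu=0\quad\text{and}\quad\nu^q=0.
\end{equation}

\medskip

\noindent\textbf{Step 3}. For $0\le j\le q$, set
$$I_j:=\int_U\mu^j\,\nu^j\wedge\Theta^{n-j}.$$
The integrand has compact support, because $n-j\ge r$. We claim that
\begin{equation}\label{eq:recursion}
I_{j+1}=\frac{j+1}{n-j}\,I_j\quad\text{for }0\le j\le q-1.
\end{equation}
The form $\alpha\wedge\nu^j\wedge\Theta^{n-j}$ has type $(n+1,n)$, so it is zero. Contracting it with $\xi$, and using \eqref{eq:moment} and \eqref{eq:nu}, we find
\begin{equation}\label{eq:contraction}
\nu^j\wedge\Theta^{n-j}=(n-j)\,\alpha\wedge\dbar\mu\wedge\nu^j\wedge\Theta^{n-j-1}.
\end{equation}
Next, consider the $(n,n-1)$-form
$$\gamma_j:=\mu^{j+1}\,\alpha\wedge\nu^j\wedge\Theta^{n-j-1}.$$
It has compact support in $U$, because $n-j-1\ge n-q=r$. Since $\nu$ and $\Theta$ are $\dbar$-closed, \eqref{eq:contraction} gives
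\begin{align*}
d\gamma_j=\dbar\gamma_j
&=\mu^{j+1}\nu^{j+1}\wedge\Theta^{n-j-1}-(j+1)\,\mu^j\,\alpha\wedge\dbar\mu\wedge\nu^j\wedge\Theta^{n-j-1}\\
&=\mu^{j+1}\nu^{j+1}\wedge\Theta^{n-j-1}-\frac{j+1}{n-j}\,\mu^j\,\nu^j\wedge\Theta^{n-j}.
\end{align*}
Now \eqref{eq:recursion} follows from Stokes' theorem.

\medskip

\noindent\textbf{Step 4}. By \eqref{eq:recursion}, we have $I_0=\binom{n}{q}I_q$. But $I_q=0$ by \eqref{eq:nu}, while $I_0\neq0$ by Lemma \ref{lemma:metric}. This contradiction proves the theorem.
\end{proof}

\begin{rem}
The case $q=1$ has the following consequence. Let $Y$ be a normal projective variety, let $\beta$ be a regular $1$-form on its smooth locus, and let $\xi$ be a vector field that lifts to an ample line bundle. Then $\beta(\xi)=0$. Indeed, $\beta(\xi)$ is constant, and if it were non-zero we could take $\sD=\ker\beta$. Here $\beta$ need not be closed, nor extend to a resolution. The tautological $1$-form in Example \ref{exmp:cone} has neither property.
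\end{rem}

\section{Invariant leaves of solvable groups}

\begin{proof}[Proof of Theorem \ref{thm:borel}]
Since $X$ is normal and $G$ is connected and linear, some ample line bundle on $X$ is $G$-linearized (\cite{sumihiro}). Thus every element of the Lie algebra $\mathfrak g$ of $G$ defines a vector field on $X$ that lifts to an ample line bundle.

Consider the $G$-invariant closed subvarieties $Y\subset X$ such that $Y\cap X^\circ$ is non-empty and stable under all local sections of $\sF$. The variety $X$ is one of them. Choose a minimal one $Y$, and set $U=Y\cap X^\circ$. By Theorem \ref{thm:seidenberg} and the connectedness of $G$, the following holds.
\begin{enumerate}
\item[$(*)$] A closed subscheme of $U$ which is stable under local sections of $\sF$ and has $G$-invariant support is either empty or supported on all of $U$.
\end{enumerate}
Applying $(*)$ to the singular locus, we see that $U$ is smooth. Then $\sD:=\sF_{|U}$ is an integrable subbundle of $T_U$ of rank $r$.

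By the Lie--Kolchin theorem, there is a complete flag $0=\mathfrak g_0\subset\mathfrak g_1\subset\cdots\subset\mathfrak g_l=\mathfrak g$ invariant under the adjoint action. We show by induction on $i$ that $\mathfrak g_i$ is tangent to $\sD$ at every point of $U$.

Assume this for $\mathfrak g_{i-1}$, and pick $\xi\in\mathfrak g_i\setminus\mathfrak g_{i-1}$. Let $W\subset U$ be the zero scheme of the section of $T_U/\sD$ induced by $\xi$. Since $[\xi,\sD]\subset\sD$, the components of this section in foliated coordinates are constant along the leaves. So $W$ is stable under local sections of $\sD$. Its support is $G$-invariant, because $G$ preserves the line $\mathfrak g_i/\mathfrak g_{i-1}$. Moreover $\dim(Y\setminus U)\le r-1$, so $W$ is non-empty by Theorem \ref{thm:transverse}. By $(*)$, the field $\xi$ is tangent to $\sD$ on all of $U$. This completes the induction.

It follows that every $G$-orbit in $U$ lies in a single leaf. Hence all leaves contained in $U$ are $G$-invariant.
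\end{proof}

\section{Proofs of the Poisson results}

Theorem \ref{thm:bondal} is a consequence of the following proposition, which also restricts the Poisson vector fields of a possible counterexample to Conjecture \ref{conj:bondal}.

\begin{prop}\label{prop:main}
Let $\sigma$ be a Poisson structure on a Fano variety $X$, and let $k\ge 0$ be an integer such that $\dim D_{2k}(\sigma)\le 2k<\dim X$. Let $\xi$ be a vector field on $X$ with $\Lie_\xi\sigma=\lambda\sigma$ for some $\lambda\in\mathbb{C}$. Then
\begin{enumerate}
\item $\lambda=0$, and
\item there is a Poisson subvariety $Y\subset X$ of dimension at least $2k+3$ such that $\xi$ is tangent to every symplectic leaf in $Y\setminus D_{2k}(\sigma)$.
\end{enumerate}
\end{prop}

\begin{proof}
We use the notation of \ref{say:modular}. The line bundle $\sL$ is ample, and $\xi$ lifts to it.

\medskip

\noindent\textbf{Step 1}. Call a closed subscheme of $X$ \emph{stable} if it is stable under $\xi$ and under all the local vector fields $H_f$ and $Z_u$. By assumption, $X\not\subset D_{2k}(\sigma)$. So we can choose a stable subvariety $Y\not\subset D_{2k}(\sigma)$ which is minimal with these two properties. Set $U:=Y\setminus D_{2k}(\sigma)$. Then
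\begin{equation}\label{eq:small}
\dim(Y\setminus U)\le 2k.
\end{equation}
By Theorem \ref{thm:seidenberg} and the minimality of $Y$, the following holds.
\begin{enumerate}
\item[$(**)$] A stable closed subscheme of $Y$ is either equal to $Y$ or disjoint from $U$.
\end{enumerate}
In particular, $U$ is smooth.

From now on we restrict $\sigma$, $\xi$, $H_f$ and $Z_u$ to $Y$, keeping the same notation. Let $2s$ be the generic rank of $\sigma$ on $Y$, so that $s\ge k+1$. The zero scheme of $\sigma^s$ is stable, by \ref{say:polyvector} and Lemma \ref{lemma:modular}(1). By $(**)$, the rank of $\sigma$ equals $2s$ everywhere on $U$. Thus the Hamiltonian vector fields span a subbundle $\sF\subset T_U$ of rank $2s$. A vector field $v$ is tangent to $\sF$ at a point of $U$ if and only if $v\wedge\sigma^s$ vanishes there. In particular,
\begin{equation}\label{eq:wedge}
H_f\wedge\sigma^s=0\quad\text{on }Y.
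\end{equation}

\medskip

\noindent\textbf{Step 2}. By \eqref{eq:wedge} and Lemma \ref{lemma:modular}(2), the polyvector fields
$$P:=Z_u\wedge\sigma^s\quad\text{and}\quad Q:=\xi\wedge Z_u\wedge\sigma^s$$
do not depend on $u$, and so are defined on all of $Y$. Up to a constant, $P$ is the modular residue of \cite{gualtieri_pym}.

By \eqref{eq:hamiltonian} and Lemma \ref{lemma:modular}, the vector fields $[Z_u,H_f]$, $[\xi,H_f]$ and $[\xi,Z_u]-\lambda Z_u$ are Hamiltonian. Using \eqref{eq:wedge}, we get
\begin{align*}
\Lie_{H_f}P&=0, & \Lie_{Z_u}P&=0, & \Lie_\xi P&=(s+1)\lambda P,\\
\Lie_{H_f}Q&=0, & \Lie_{Z_u}Q&=-\lambda Z_u\wedge P=0, & \Lie_\xi Q&=(s+1)\lambda Q.
\end{align*}
Hence the zero schemes of $P$ and $Q$ are stable. By $(**)$, each of $P$ and $Q$ is either identically zero or nowhere zero on $U$.

\medskip

\noindent\textbf{Step 3}. We claim that
\begin{equation}\label{eq:not_proportional}
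P\neq b\,\xi\wedge\sigma^s\quad\text{for every }b\in\mathbb{C}.
\end{equation}
For $b=0$, the argument is that of \cite[Lemma 16]{gualtieri_pym}.

Suppose that equality holds for some $b$. Then $Z_u-b\xi$ is a local section of $\sF$. So it annihilates the kernel of the surjection $\Omega_U^1\to\sF$ given by $df\mapsto H_f$. Therefore
$$\theta_u(H_f):=-(Z_u-b\xi)(f)$$
defines a local section $\theta_u$ of $\sF^*$. By Lemma \ref{lemma:modular}(2),
$$\theta_{gu}(H_f)-\theta_u(H_f)=-g^{-1}H_g(f)=g^{-1}H_f(g).$$
In other words, $\theta_{gu}=\theta_u+g^{-1}dg_{|\sF}$, and the forms $\theta_u$ define a holomorphic partial connection on $\sL_{|U}$ along $\sF$. Lemma \ref{lemma:bott} gives $\dim(Y\setminus U)\ge 2s-1\ge2k+1$. This contradicts \eqref{eq:small}, and proves the claim.

In particular $P\neq0$, so $P$ vanishes nowhere on $U$. Thus $\sF$ and the fields $Z_u$ span a subbundle $\sG\subset T_U$ of rank $2s+1$, and $\dim Y\ge 2s+1\ge 2k+3$.

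\medskip

\noindent\textbf{Step 4}. Suppose that $Q$ vanishes nowhere on $U$. Then $\xi(y)\notin\sG_y$ for every $y\in U$. By Theorem \ref{thm:transverse}, we have $\dim(Y\setminus U)\ge 2s+1$, which contradicts \eqref{eq:small}. By Step 2, it follows that $Q=0$. So $\xi_{|U}$ is a section of $\sG$, and there is a regular function $c$ on $U$ such that
\begin{equation}\label{eq:c}
\xi\wedge\sigma^s=c\,P .
\end{equation}

\medskip

\noindent\textbf{Step 5}. The complement of $U$ in $Y$ has codimension at least $3$. Hence $c$ extends to the normalization of $Y$, and is therefore constant. Now take the Lie derivative of \eqref{eq:c} along $Z_u$. The right-hand side gives $0$, by Step 2. By Lemma \ref{lemma:modular} and \eqref{eq:wedge}, the left-hand side gives
$$[Z_u,\xi]\wedge\sigma^s=-\lambda P.$$
Since $P\neq0$, we conclude that $\lambda=0$. This proves (1).

Finally, \eqref{eq:not_proportional} and \eqref{eq:c} force $c=0$. So $\xi$ is tangent to $\sF$ on $U$, which proves (2).
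\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bondal}]
Let $\xi$ be a vector field with $\Lie_\xi\sigma=\sigma$. If $\dim D_{2k}(\sigma)\le 2k$, then Proposition \ref{prop:main}(1), applied with $\lambda=1$, gives a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rigid}]
We may assume that $\sigma\neq0$. The group $\textup{Aut}(X)$ acts on an ample power of the anti-canonical sheaf, so it is a linear algebraic group. It acts algebraically on the finite-dimensional space of $2$-vector fields on $X$. The stabilizer of the line $\mathbb{C}\sigma$ is a closed subgroup, and acts on this line through a character. By assumption, this character has infinite image. Its differential is therefore non-zero, so $\sigma$ is exact, and Theorem \ref{thm:bondal} applies.

For the last assertion, note that an open orbit contains $t\sigma$ for all $t$ close to $1$.
\end{proof}

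Steps 1 to 3 of the proof of Proposition \ref{prop:main} apply to any Poisson structure, with $\xi=0$. They reduce Conjecture \ref{conj:bondal} to the case where the modular vector fields are everywhere transverse to the symplectic leaves of $U$. Theorem \ref{thm:transverse} cannot be applied to these fields directly, because they glue only modulo Hamiltonian vector fields. A positive answer to the following question would imply the full conjecture.

\begin{question}
Let $Y$ be a Poisson subvariety of a Poisson Fano variety, stable under the modular vector fields. Let $U\subset Y$ be a smooth dense open set on which the rank is constant, equal to $2s\ge 2$, and on which the modular vector fields are nowhere tangent to the symplectic leaves. Is $\dim(Y\setminus U)\ge 2s-1$?
\end{question}

\end{document}
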